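\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\pp}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\eb}{\mathbf e}
\newcommand{\fs}{\mathfrak s_d}
\newcommand{\fg}{\mathfrak g_d}
\newcommand{\fr}{\mathfrak r_d}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Upper tail large deviations in a moving population]{Upper tail large deviations for the spread of an infection in a moving population on $\Z^d$, $d\ge2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

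\begin{abstract}
In the Kesten--Sidoravicius model, an infection spreads by contact through a Poisson system of independent random walks of density $\rho$ on $\Z^d$. Let $T(x)$ be the time at which it reaches $x$, and let $\mu$ be the norm given by the shape theorem. For all $d\ge2$ and $\rho>0$ we find the exact logarithmic asymptotics of
\[
\pp\big(T(nv)\ge(\mu(v)+\xi)n\big).
\]
In the plane this probability is $\exp(-(\pi\rho\xi+o(1))n/\log n)$. For $d\ge3$ it decays exponentially, at a rate given by a variational formula in which two mechanisms compete: the target is left unvisited, or the first infected particle runs away in isolation. At high density the rate is $\rho\xi$ times the escape probability of simple random walk. The proof adapts the three-stage scheme of Can, Kubota and Nakajima for the frog model to an environment that moves.
\end{abstract}
\maketitle

\section{Introduction}

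A rumor or a disease can be carried by individuals who wander at random and pass it to whomever they meet. The basic lattice model of this kind, attributed to Spitzer, consists of a Poisson system of independent random walks and one infected particle. When all walks have the same jump rate, Kesten and Sidoravicius proved that the infected region grows linearly \cite{KS05} and has a deterministic limit shape \cite{KS08}.

We ask how unlikely it is that the infection arrives much later than the shape theorem predicts. By \cite[Theorem 2]{KS05}, there is a small $c>0$ such that a cube of side $ct$ is covered by time $t$, except with a probability that decays faster than every power of $t$. To our knowledge, even the order of decay of the probability of a late arrival was not known in any dimension $d\ge2$.

For the frog model, in which healthy particles stand still, the question was recently answered by Can, Kubota and Nakajima \cite{CKN}. They separated the infection into an initial, an intermediate and a final stage, and showed that the cheapest delay comes from particles avoiding the target. We use this idea to answer the question for the Kesten--Sidoravicius model, in every dimension $d\ge2$ and at every density.

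\subsection{Model and main result}

Let $P_x$ be the law of a two-sided, continuous-time simple random walk $\omega:\R\to\Z^d$ with jump rate one and $\omega(0)=x$. Fix $\rho>0$ and put $\nu=\rho\sum_xP_x$. This measure is invariant under space-time shifts and under time reversal. The \emph{cloud} $\Pi$ is a Poisson process with intensity $\nu$. The \emph{seed} $S$ is one more walk, started at the origin and independent of $\Pi$.

An \emph{infection path} from $\omega$ at time $s$ to $\omega'$ at time $t$ is a sequence of particles $\omega=\omega_0,\dots,\omega_k=\omega'$, with times $s\le s_1\le\dots\le s_k\le t$ such that $\omega_{i-1}(s_i)=\omega_i(s_i)$ for all $i$. A particle is \emph{infected} at time $t$ if an infection path leads to it from the seed at time $0$. Otherwise it is \emph{healthy}. For $y\in\R^d$, let $T(y)$ be the first time at which an infected particle visits $\lfloor y\rfloor$, the integer part being taken in each coordinate.

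We use the shape theorem in the following form \cite[Theorem 1 and Remark 1]{KS08}. There is a norm $\mu$ on $\R^d$, invariant under permutations and reflections of the coordinates, such that for every $\e>0$, almost surely for all large $t$:
\begin{itemize}
\item[(S1)] every site $y$ with $T(y)\le t$ satisfies $\mu(y)\le(1+\e)t$;
\item[(S2)] every site $y$ with $\mu(y)\le(1-\e)t$ satisfies $T(y)\le t$, and all particles located at such sites at time $t$ are infected.
\end{itemize}

The cost of keeping the seed isolated is described by
\[
Z_t(x):=\pp\big(S(t)=x,\text{ and $S$ meets no particle of $\Pi$ during $[0,t]$}\big).
\]
This quantity is supermultiplicative (see Subsection \ref{ss:prior}). So for $u\in\Q^d$ the limit
\[
\lambda(u):=\lim_{t\to\infty}\frac{-1}{t}\log Z_t(tu)
\]
exists along the integers $t$ with $tu\in\Z^d$. Let $\fg$ be the probability that simple random walk never returns to its starting point, and set
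\[
\fs(n):=\begin{cases}n/\log n,&d=2,\\ n,&d\ge3.\end{cases}
\]

\begin{theo}\label{main}
Let $d\ge2$, $\rho>0$, $v\in\R^d\setminus\{0\}$ and $\xi>0$. The limit
\[
I_v(\xi):=\lim_{n\to\infty}\frac{-1}{\fs(n)}\log\pp\big(T(nv)\ge(\mu(v)+\xi)n\big)
\]
exists and lies in $(0,\infty)$.
\begin{itemize}
\item[(i)] If $d=2$, then $I_v(\xi)=\pi\rho\xi$.
\item[(ii)] If $d\ge3$, then
\begin{equation}\label{var}
I_v(\xi)=\inf_{t\ge0,\ u\in\Q^d}\Big\{t\lambda(u)+\rho\fg\big(\mu(v)+\xi-t-\mu(v-tu)\big)_+\Big\}.
\end{equation}
\item[(iii)] If $d\ge3$, there is $\rho_0=\rho_0(d)$ such that $I_v(\xi)=\rho\fg\xi$ whenever $\rho\ge\rho_0$.
\end{itemize}
\end{theo}

\subsection{Discussion and related results}

\subsubsection{Relation with the frog model}
For the frog model with one frog per site, the rate found in \cite{CKN} is $\pi\xi$ for $d=2$ and $\fg\xi$ for $d\ge3$. It is the cost of leaving the target unvisited for a time $\xi n$. The same strategy corresponds to $t=0$ in \eqref{var}.

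A second strategy is available here. The seed may travel with velocity $u$ for a time $tn$ without meeting anyone, at cost $t\lambda(u)n$. This wastes time, and it also moves the source away from the target. In the plane a macroscopic run costs order $n$, which is too much to matter on the scale $n/\log n$.

\subsubsection{Main ingredients of the proof}
From \cite{CKN} we take the division into three stages, the avoidance estimate at the target, and the idea of starting the infection by repeatedly doubling the number of infected particles. Their estimates for the first two stages rest on the independence of disjoint regions of space. This independence is lost when all particles move. A sparse region can also persist in time, so that successive attempts to cross it are correlated.

For the initial stage we keep track of one quantity only, the number of infected particles. It cannot decrease, so a failed attempt costs only time. When the density of the cloud is regular, an isoperimetric inequality shows that many infected particles are close to healthy ones, and the number grows. We wait out the irregular times, and show that there are only $o(n)$ of them.

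For the intermediate stage we build an oriented percolation on a space-time surface that moves at nearly the speed of the front. Diffusing particles rarely keep up with this surface, and this restores finite-range dependence.

\subsubsection{On the competition between the two mechanisms}
For $d\ge3$, the identity $I_v(\xi)=\rho\fg\xi$ holds for all $v$ and $\xi$ if and only if
\begin{equation}\label{crit}
\lambda(u)\ge\rho\fg\,(1+\mu(u))\qquad\text{for all }u\in\Q^d.
\end{equation}
Sufficiency follows from $\mu(v-tu)\le\mu(v)+t\mu(u)$. For necessity, take $t=\xi/(1+\mu(u))$ and $v=-u$, or any $v$ if $u=0$. We prove \eqref{crit} for large $\rho$. We have not decided whether it holds for all $\rho$.

\subsubsection{Related results}
Dauvergne and Sly \cite{DS} proved linear growth when healthy and infected particles have different jump rates. Gracar and Stauffer \cite{GS} proved positive speed for walks among random conductances. In dimension one, B\'erard and Ram\'irez \cite{BR} proved a central limit theorem for the front.

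The probability $\sum_xZ_t(x)$ of avoiding a moving cloud was studied by Drewitz, G\"artner, Ram\'irez and Sun \cite{DGRS}, and its Brownian analogue by Peres, Sinclair, Sousi and Stauffer \cite{PSSS}. Lemma \ref{meet}(i) is an elementary form of the Pascal principle of \cite{MOBC,DGRS}. Lemma \ref{regular} uses the idea, also found in \cite{KS05,PSSS}, that regular density on a large scale spreads to smaller scales after some time. A lone particle that drifts away without reproducing also governs the slow deviations of branching Brownian motion; see Derrida and Shi \cite{DeS}.

\subsection{Organization of the paper and notation}
Section \ref{s:prelim} states the two key propositions and collects random walk estimates. Sections \ref{s:lower} and \ref{s:upper} deduce parts (i) and (ii) of Theorem \ref{main} from them. The propositions are proved in Sections \ref{s:growth} and \ref{s:bridge}, and part (iii) in Section \ref{s:high}. The appendix contains a standard contour lemma.

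\smallskip
\noindent{\bf Notation.} We write $\Lambda(x,r)=\{y\in\Z^d:|y-x|_\infty\le r\}$ and $\Lambda(r)=\Lambda(0,r)$. The transition kernel of the walk is $p_t(z)=P_0(\omega(t)=z)$. The number of particles of $\Pi$ in $U\subset\Z^d$ at time $t$ is $\eta_t(U)$. For a path $\gamma$, or a site regarded as a constant path, and a time interval $I$, let
\[
\cM(\gamma,I):=\{\omega:\omega(t)=\gamma(t)\text{ for some }t\in I\}.
\]
We put $\mathfrak r_2=\pi$ and $\fr=\fg$ for $d\ge3$. The constants $c,C\in(0,\infty)$ may change from line to line and never depend on $n$, which is always large.

\section{Preliminaries}\label{s:prelim}

\subsection{Organization of the proof and key propositions}

A sequence of events $E_n$ is \emph{negligible} if $\fs(n)^{-1}\log\pp(E_n)\to-\infty$. A union of polynomially many uniformly negligible events is negligible. We work with the scales
\[
w:=\lceil n(\log n)^{-0.6}\rceil,\qquad K:=\lceil n(\log n)^{-1.7}\rceil,\qquad b:=n(\log n)^{-1.75}.
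\]

Let $\cF_t$ be generated by the seed and by the paths of the cloud up to time $t$. An \emph{epidemic} is an increasing, $(\cF_t)$-adapted sequence $(\cI_t)_{t=0,1,\dots}$ of subsets of $\Pi$, such that every particle sharing a site at time $t$ with a particle of $\cI_t$ belongs to $\cI_t$. It is \emph{established} at $(x,s)$ if $\Lambda(x,w)$ contains at least $K$ particles of $\cI_s$ at time $s$.

The first proposition says that an established epidemic soon takes over its cube.

\begin{prop}[Initial stage]\label{growth}
Fix $A,\e,\theta>0$ and, for each $n$, an epidemic $(\cI_t)$. Outside a negligible event, the following holds for all $x\in\Lambda(n^{3/2})$ and all integers $s\ge0$ and $t\in[s+\e n,An]$. If the epidemic is established at $(x,s)$, then at time $t$ the cube $\Lambda(x,w)$ contains at most $\theta w^d$ particles of $\Pi\setminus\cI_t$.
\end{prop}

The second says that two such cubes are joined at the speed given by $\mu$.

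\begin{prop}[Intermediate stage]\label{bridge}
Fix $A,\e>0$. There is $\theta>0$ such that, outside a negligible event, the following holds for all $x,y\in\Lambda(n^{3/2})$ with $\mu(y-x)\le An$ and all integers $t\in[0,An]$. There is an integer $s\in[t-\mu(y-x)-\e n,\,t]$ such that, for any sets $\cB,\cB'\subset\Pi$ of at most $\theta w^d$ particles each, an infection path in $\Pi$ leads from a particle of $\Pi\setminus\cB$ in $\Lambda(x,w)$ at time $s$ to a particle of $\Pi\setminus\cB'$ in $\Lambda(y,w)$ at time $t$.
\end{prop}

We apply Proposition \ref{growth} forward in time at the seed, and backward in time at the target. Once both epidemics are established, Proposition \ref{bridge} allows no further delay. Until then the seed and the target have met only $o(\fs(n))$ particles, and this costs as much as meeting none.

\subsection{Prior estimates on simple random walks}\label{ss:prior}

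Fourier inversion gives
\begin{equation}\label{gap}
p_t(0)-p_t(z)\ge e^{-2t}\qquad(z\ne0,\ t\ge0).
\end{equation}
Let $G_t=\int_0^tp_s(0)\,ds$. Then $G_t\sim\pi^{-1}\log t$ if $d=2$, and $G_t\uparrow1/\fg$ if $d\ge3$.

\begin{lem}\label{meet}
\begin{itemize}
\item[(i)] If $\gamma$ has $j$ jumps in an interval $I$ of length $t>0$, then
\[
\rho t/G_t\le\nu(\cM(\gamma,I))\le\rho(1+t+j).
\]
\item[(ii)] If $y\in\Z^d$ and $I$ has length $an+O(1)$, with $a\ge0$, then $\nu(\cM(y,I))\le(\rho\fr a+o(1))\fs(n)$.
\item[(iii)] For fixed $0<\e<A$, a walk started anywhere visits a given site during $[\e n,An]$ with probability at most $C/\log n$.
\end{itemize}
\end{lem}

\begin{proof}
The time in $I$ during which $\omega$ coincides with $\gamma$ has $\nu$-integral $\rho t$. By \eqref{gap}, its conditional mean given the path up to the first meeting is at most $G_t$. This gives the lower bound in (i). The upper bound holds because $\nu(\cM(\gamma,I))/\rho$ is the expected number of sites visited by $\gamma-\omega$ during $I$.

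After a visit to $y$, a walk spends on average a time $G_{t'}$ at $y$ during the next $t'$ units of time. Hence $\nu(\cM(y,I))\le\rho(|I|+t')/G_{t'}$, and $t'=n/\log n$ gives (ii). For the same reason, the probability in (iii) is at most $G_n^{-1}\int_{\e n}^{(A+1)n}p_s(0)\,ds\le C/\log n$.
\end{proof}

We have $Z_t(x)=\E[e^{-\nu(\cM(S,[0,t]))};S(t)=x]$. Since $\nu(\cM(S,I))$ is subadditive in $I$, it follows that $Z_{s+t}(x+y)\ge Z_s(x)Z_t(y)$. By Fekete's lemma, $\lambda(u)$ exists and is finite, and
\begin{equation}\label{fekete}
Z_s(x)\le e^{-s\lambda(x/s)}\qquad(s=1,2,\dots,\ x\in\Z^d).
\end{equation}
For $d\ge3$, Lemma \ref{meet}(i) and the bound $\pp(S(t)=x)\le e^{t-|x|_\infty}$ give
\[
\lambda(u)\ge\max\{\rho\fg,\ |u|_\infty-1\}\ge c(1+\mu(u)).
\]
So the right side of \eqref{var} lies between $\min\{c,\rho\fg\}\xi$ and $\rho\fg\xi$.

Given $A$, call a particle of $\Pi$ a \emph{wanderer} if its range during $[0,An]$ intersects $\Lambda(n^2)$ and has $\ell^\infty$-diameter at least $n^{2/3}$.

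\begin{lem}\label{wander}
Outside a negligible event, there are at most $b$ wanderers.
\end{lem}

\begin{proof}
A wanderer that starts at distance $j\ge0$ from $\Lambda(n^2)$ moves by at least $\max\{j,n^{2/3}/2\}$ before time $An$. By the exponential maximal inequality, the number of wanderers is therefore Poisson with mean at most $e^{-cn^{1/3}}$. It exceeds $b$ with probability at most $e^{-cbn^{1/3}}$.
\end{proof}

\section{Lower bound on the large deviation probability via avoidance events}\label{s:lower}

Put $y=\lfloor nv\rfloor$ and $D^*=(\mu(v)+\xi)n$, and fix $\e\in(0,1)$. If $d\ge3$, fix $t\ge0$ and $u\in\Q^d$. If $d=2$, take $t=0$ and $u=0$.

We may assume that $u$ is not a positive multiple of $v$. Indeed, if it is, then replacing $u$ by $-u$ preserves $\lambda(u)$ and does not decrease $\mu(v-tu)$. Thus $v$ is not on the segment from $0$ to $tu$.

Choose an integer $t_0\ge1$ with $t_0u\in\Z^d$, and then $r_0<\infty$, such that
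\[
\E\Big[e^{-\nu(\cM(S,[0,t_0]))};\ S(t_0)=t_0u,\ \sup_{[0,t_0]}|S|_\infty\le r_0\Big]\ge e^{-(\lambda(u)+\e)t_0}.
\]
Let $s=t_0\lfloor tn/t_0\rfloor$ and $x=su$. Let $F$ be the event that the increments of $S$ satisfy the two constraints above in each of the $s/t_0$ consecutive blocks of length $t_0$. On $F$ we have $S(s)=x$, and the seed does not visit $y$ by time $s$. Put $s_1=s+(1-\e)\mu(y-x)$ and consider the following events.
\begin{itemize}
\item[$E_1$:] The seed meets no particle during $[0,s]$. If $s=0$, nothing is required.
\item[$E_2$:] No infection path from the seed at time $s$ reaches $y$ before time $s_1$, and the seed does not visit $y$ during $[s,D^*]$.
\item[$E_3$:] No particle of $\Pi$ visits $y$ during $[s_1,D^*]$.
\end{itemize}
On $F\cap E_1\cap E_2\cap E_3$ we have $T(y)\ge D^*$.

Subadditivity gives $\pp(F\cap E_1)\ge e^{-(\lambda(u)+\e)tn}$. Since $|y-x|_\infty\ge cn$, stationarity and (S1) give $\pp(E_2\mid S|_{[0,s]})\to1$, uniformly on $F$. Given the whole path of $S$, the events $E_1,E_2,E_3$ are decreasing in $\Pi$. Moreover $\pp(E_1\mid S)$ depends only on $S|_{[0,s]}$, and $E_3$ is independent of $S$. The Harris--FKG inequality for Poisson processes \cite[Theorem 20.4]{LP} therefore yields
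\[
\pp(T(y)\ge D^*)\ge(1-o(1))\,e^{-(\lambda(u)+\e)tn}\,\pp(E_3).
\]
Applying Lemma \ref{meet}(ii) to $E_3$, we obtain
\begin{multline*}
\limsup_{n\to\infty}\frac{-1}{\fs(n)}\log\pp(T(y)\ge D^*)\\
\le(\lambda(u)+\e)t+\rho\fr\big(\mu(v)+\xi-t-(1-\e)\mu(v-tu)\big)_+.
\end{multline*}
Letting $\e\to0$ proves the lower bound on the probability in Theorem \ref{main}(i) and (ii). \qed

\section{Upper bound on the large deviation probability}\label{s:upper}

In this section we assume Propositions \ref{growth} and \ref{bridge}. Let $y=\lfloor nv\rfloor$, and let $D$ be the largest integer less than $(\mu(v)+\xi)n$. It suffices to bound $\pp(T(y)>D)$. Fix $A=\mu(v)+\xi+1$ and $\e\in(0,1)$, and take $\theta$ from Proposition \ref{bridge}.

\subsection{Locating the delay}

Let $\cI_t$ be the set of particles of $\Pi$ infected at time $t$. Let $\cJ_r$ be the set of particles of $\Pi$ from which an infection path in $\Pi$, started at time $D-r$, reaches the site $y$ by time $D$. Then $\cI$ is an epidemic, and $\cJ$ is an epidemic for the reversed cloud $\{\omega(D-\cdot):\omega\in\Pi\}$. Up to its values at jump times, the reversed cloud has the law of $\Pi$.

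Let $\cG$ be the event that during $[0,An]$ the seed makes at most $n\log\log n$ jumps, and at most $w/4$ jumps between any two consecutive integer times. Since $w\log w\gg n$, the complement of $\cG$ is negligible. In this subsection we assume that $\cG$ occurs, and that the conclusions of Lemma \ref{wander}, Proposition \ref{bridge} and Proposition \ref{growth}, for both $\cI$ and $\cJ$, hold.

Let $\sigma$ be the first integer time $\sigma\ge1$ such that $\cI$ is established at $(S(\sigma),\sigma)$. Define
\begin{equation}\label{sxs}
\begin{gathered}
s=\min\{\sigma-1,D\},\qquad x=S(s),\\
s'=\big\lfloor(D-s-\mu(y-x)-4\e n)_+\big\rfloor.
\end{gathered}
\end{equation}
Put $\cM_1=\cM(S,[0,s])$ and $\cM_2=\cM(y,[D-s',D])$, with the convention that $\cM_1=\emptyset$ if $s=0$ and $\cM_2=\emptyset$ if $s'=0$.

\begin{lem}\label{locate}
If $T(y)>D$, then $\cM_1\cup\cM_2$ contains at most $K':=n(\log n)^{-1.05}$ particles of $\Pi$.
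\end{lem}

\begin{proof}
Suppose $s\ge1$. On $\cG$ we can split $[0,s]$ into at most $1+4n\log\log n/w$ intervals with integer endpoints, in each of which the seed makes at most $w/2$ jumps. Consider a particle that meets the seed during one of these intervals and is not a wanderer. At the end of the interval it is infected and within distance $w$ of the seed. Since $s<\sigma$, there are fewer than $K$ such particles for each interval. Hence
\[
|\Pi\cap\cM_1|\le(1+4n\log\log n/w)K+b=o(K').
\]

Suppose $s'\ge1$, so that $s=\sigma-1$. We claim that $\cJ$ is not established at $(y,s')$. Assume that it is, and put $t=D-s'-\lceil\e n\rceil$ and $x'=S(\sigma)$. Since $|x'-x|_\infty\le w=o(n)$, definition \eqref{sxs} gives
\[
t-\mu(y-x')-\e n\ge\sigma+\e n.
\]
Let $t'\in[\sigma+\e n,t]$ be the starting time provided by Proposition \ref{bridge} for $(x',y,t)$. By Proposition \ref{growth}, at most $\theta w^d$ particles in $\Lambda(x',w)$ at time $t'$ are healthy. Likewise, at most $\theta w^d$ particles in $\Lambda(y,w)$ at time $t$ lie outside $\cJ_{D-t}$. Proposition \ref{bridge} now gives an infection path from a particle of $\cI_{t'}$ at time $t'$ to a particle of $\cJ_{D-t}$ at time $t$. So $T(y)\le D$, a contradiction.

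Every particle in $\cM_2$ belongs to $\cJ_{s'}$. Unless it is a wanderer, it lies in $\Lambda(y,w)$ at time $D-s'$. Hence $|\Pi\cap\cM_2|\le K+b=o(K')$.
\end{proof}

\subsection{The cost of the delay}

Now regard $s\in\{0,\dots,D\}$ and $x\in\Lambda(n^{3/2})$ as deterministic, and define $s',\cM_1,\cM_2$ from them as above. By Lemma \ref{locate}, $\pp(T(y)>D)$ is at most the probability of a negligible event plus $\sum_{s,x}q(s,x)$, where
\[
q(s,x):=\pp\big(\cG,\ S(s)=x,\ |\Pi\cap(\cM_1\cup\cM_2)|\le K'\big).
\]
The sum has polynomially many terms.

If $s'\ge1$, the intervals $[0,s]$ and $[D-s',D]$ are at least $4\e n$ apart. The strong Markov property at the first meeting with $S$, together with Lemma \ref{meet}(iii), gives
\[
\nu(\cM_1\cap\cM_2)\le C\nu(\cM_1)/\log n.
\]
By the exponential Markov inequality with parameter $\log\log n$, a Poisson variable of mean $m$ is at most $K'$ with probability at most $\exp(K'\log\log n-(1-1/\log n)m)$. Since $K'\log\log n=o(\fs(n))$, we have, uniformly in $s$ and $x$,
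\begin{equation}\label{q}
q(s,x)\le e^{o(\fs(n))}\,\E\Big[e^{-(1-C/\log n)(\nu(\cM_1)+\nu(\cM_2))};\ \cG,\ S(s)=x\Big].
\end{equation}

\smallskip
\noindent\emph{The case $d=2$.} If $\mu(x)\ge\e n$, then $q(s,x)\le\pp(S(s)=x)\le e^{-cn}$. Otherwise $s+s'\ge(\xi-6\e)n$. By Lemma \ref{meet}(i), $\nu(\cM_1)+\nu(\cM_2)\ge\rho(s+s')/G_D$, so that
\[
q(s,x)\le\exp\big(-(\pi\rho(\xi-6\e)-o(1))\,n/\log n\big).
\]

\noindent\emph{The case $d\ge3$.} By Lemma \ref{meet}(i), on $\cG$ we have $\nu(\cM_1)+\nu(\cM_2)\le Cn\log\log n$ and $\nu(\cM_2)\ge\rho\fg s'$. If $s\ge1$, then \eqref{q} and \eqref{fekete} give
\[
q(s,x)\le e^{o(n)}Z_s(x)\,e^{-\rho\fg s'}\le\exp\big(o(n)-s\lambda(x/s)-\rho\fg s'\big).
\]
Let $I$ be the right side of \eqref{var}. Taking $t=s/n$ and $u=x/s$ there, we get
\[
q(s,x)\le\exp\big(-(I-4\rho\fg\e-o(1))n\big).
\]
If $s=0$, only $x=0$ contributes, and the same bound follows by taking $t=0$.

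Letting $\e\to0$ completes the proof of Theorem \ref{main}(i) and (ii). \qed

\section{Initial growth of infection: proof of Proposition \ref{growth}}\label{s:growth}

In this section ``infected'' and ``healthy'' refer to the given epidemic. Put $L_*=(\log n)^{0.55}$ and
\[
(N,\tau):=\begin{cases}\big(\lceil(\log n)^{0.8}\rceil,\ \lceil n(\log n)^{-0.9}\rceil\big),&d=2,\\[2pt] \big(\lceil(\log n)^{2}\rceil,\ \lceil n(\log n)^{-3}\rceil\big),&d\ge3.\end{cases}
\]
The exponents are chosen so that
\begin{gather}
Nb\gg\fs(n),\qquad\tau^{d/2}\gg\fs(n),\qquad L_*^d\gg\log n,\qquad K\gg b,\label{big}\\
N\tau+NK^{2/d}+K\log n+wL_*=o(n).\label{small}
\end{gather}
The letter $L$ always denotes a power of two. An \emph{$L$-box} is a set $Lz+\{0,\dots,L-1\}^d$ with $z\in\Z^d$.

\subsection{Regular times}

An integer time $t$ is \emph{regular} if, for every $L\ge L_*$ and every union $U\subset\Lambda(n^2)$ of $L$-boxes with $|U|\ge b$,
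\begin{equation}\label{reg}
\rho|U|/4\le\eta_t(U)\le4\rho|U|.
\end{equation}
A nonempty union of volume less than $b$ can be enlarged to one of volume between $b$ and $2b$. So at a regular time every union $U\subset\Lambda(n^2)$ of $L$-boxes satisfies
\begin{equation}\label{reg2}
\eta_t(U)\le4\rho\max\{|U|,2b\}.
\end{equation}

\begin{lem}\label{regular}
Outside a negligible event, at most $N\tau$ integer times in $[0,An]$ are irregular.
\end{lem}

\begin{proof}
Let $\bar\eta_t(x)=\sum_z\eta_{t-\tau}(\{z\})\,p_\tau(x-z)$. For $a\in\R$,
\[
\E e^{a\bar\eta_t(x)}=\exp\Big(\rho\sum_z(e^{ap_\tau(z)}-1)\Big).
\]
Since $p_\tau\le C\tau^{-d/2}$, the choice $a=\pm c\tau^{d/2}$ with $c$ small gives
\[
\pp(|\bar\eta_t(x)-\rho|>\rho/2)\le2e^{-c'\tau^{d/2}}.
\]
Let $H_t$ be the event that $|\bar\eta_t-\rho|\le\rho/2$ on all of $\Lambda(n^2)$. By \eqref{big}, outside a negligible event $H_t$ occurs for every integer $t\in[0,An]$.

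Given $\cF_{t-\tau}$, the variable $\eta_t(U)$ is a sum of independent Bernoulli variables with mean $\sum_{x\in U}\bar\eta_t(x)$. On $H_t$, it therefore violates \eqref{reg} with conditional probability at most $2e^{-c|U|}$. There are $O(\log n)$ values of $L$, and for each of them at most $n^{Ck}$ unions of $k$ boxes. As $L^d\gg\log n$, a union bound gives
\[
\pp\big(H_t\cap\{t\text{ is irregular}\}\mid\cF_{t-\tau}\big)\le e^{-cb}.
\]
Among more than $N\tau$ integers one can select $N$ with gaps at least $\tau$. By successive conditioning, the probability that $[0,An]$ contains $N$ such irregular times, with $H_t$ occurring at each, is at most $(Cn)^Ne^{-cNb}$. This is negligible by \eqref{big}.
\end{proof}

\subsection{One step of growth}

For $m\ge K/2$, let $L(m)$ be the smallest power of two that is at least $\max\{L_*,Km^{1/d-1}\}$. Then
\begin{equation}\label{Lm}
m^{1-1/d}L(m)\ge K,\qquad L(m)\le4\min\{m,K\}^{1/d}.
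\end{equation}

\begin{lem}\label{step}
There is $c_1>0$ with the following property. Let $m\ge K/2$ and $L=L(m)$. Let $Q\subset\Lambda(n^2)$ be a cube of side between $w$ and $3w$ which is a union of $L$-boxes. Suppose that $t$ is regular, and that at time $t$ the cube $Q$ contains at least $m$ infected particles and at least $\theta w^d/2$ healthy ones. Then, given $\cF_t$, with probability at least $1-e^{-c_1K}$ the cube $Q$ contains at time $t+L^2$ at least $c_1m^{1-1/d}L$ infected particles that were healthy at time $t$.
\end{lem}

\begin{proof}
Let $\beta=\min\{\theta/(4\cdot3^d),\,\rho/8,\,1/4\}$. An $L$-box of $Q$ is \emph{rich} if it contains at least $\beta L^d$ healthy particles at time $t$, and \emph{poor} otherwise. Write $\iota(B)$ for the number of infected particles in $B$ at time $t$.

A \emph{pair} $(B,B')$ consists of two boxes of $Q$ that are equal or share a face, with $B'$ rich. Its \emph{weight} is $\min\{\iota(B),\beta L^d\}$.

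\smallskip
\noindent\underline{Step 1} (Finding pairs). We find a family of pairs, no two of which share a box, with total weight
\begin{equation}\label{psi}
\Psi\ge cm^{1-1/d}L.
\end{equation}
By \eqref{Lm}, it is enough to have $\Psi\ge cm$.

The poor boxes contain at most $\theta w^d/4$ healthy particles, so the rich boxes contain at least as many. By \eqref{reg2}, the rich boxes have total volume at least $cw^d$. Also by \eqref{reg2},
\begin{equation}\label{mmax}
m\le\eta_t(Q)\le4\rho(3w)^d.
\end{equation}
Thus the rich boxes have total volume at least $cm$. We distinguish three cases.

Suppose first that the poor boxes have total volume at least $m/(16\rho)$. The isoperimetric inequality in a discrete cube \cite{BL} says that a set of $k$ vertices, forming at most half of the cube, is joined to its complement by at least $k^{1-1/d}$ edges. So there are at least $c(m/L^d)^{1-1/d}$ disjoint pairs $(B,B')$ with $B$ poor. Their poor boxes have total volume at least $cm^{1-1/d}L\ge cK\gg b$. By \eqref{reg}, the boxes with fewer than $\rho L^d/4$ particles have total volume less than $b$. Hence in at least half of these pairs $\iota(B)\ge(\rho/4-\beta)L^d\ge\beta L^d$, and \eqref{psi} follows.

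Suppose next that the rich boxes with $\iota(B)\ge\beta L^d$ have total volume at least $m/(16\rho)$. Pairing each of them with itself gives $\Psi\ge\beta m/(16\rho)$.

In the remaining case, \eqref{reg2} shows that the boxes of these two kinds contain at most $m/2$ particles in total. Every other box is rich and has $\iota(B)<\beta L^d$. Pairing each of those with itself gives $\Psi\ge m/2$.

\smallskip
\noindent\underline{Step 2} (Producing infections). All probabilities are now conditional on $\cF_t$. By the local central limit theorem, there is $a\in(0,1)$ such that $p_{L^2}(z)\ge aL^{-d}$ whenever $|z|_\infty\le2L$. Put $\gamma=a\beta/4$, and fix a pair $(B,B')$ of positive weight.

Take $\lceil\beta L^d\rceil$ healthy particles from $B'$, and reveal their positions at time $t+L^2$ one by one. Each lands on a new site of $B'$ with conditional probability at least $a/2$. So the set $O\subset B'$ that they occupy has at least $\gamma L^d$ sites, except with probability $e^{-cL^d}$.

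Next reveal the positions of $k=\min\{\iota(B),\lfloor\gamma L^d/2\rfloor\}\ge1$ infected particles from $B$. If $|O|\ge\gamma L^d$, each lands on a new site of $O$ with conditional probability at least $a\gamma/2$. The number $Y$ of sites of $O$ that they occupy therefore satisfies
\[
\E e^{-Y}\le e^{-cL^d}+e^{-ck}\le e^{-c'k},
\]
where we used that $1\le k\le L^d$ and that $L$ is large. Each of these $Y$ sites carries a newly infected particle.

Different pairs use different particles, and $k$ is at least a constant times the weight of the pair. Hence $\E e^{-\sum Y}\le e^{-c\Psi}$, and $\sum Y\ge c\Psi/2$ except with probability $e^{-c\Psi/2}$. The lemma follows from \eqref{psi} and \eqref{Lm}.
\end{proof}

\subsection{Doubling: proof of Proposition \ref{growth}}

By a union bound we may fix $(x,s)$ with $s+\e n\le An$. Suppose the epidemic is established there. Let $L^*$ be the power of two in $[n^{2/3},2n^{2/3})$. Let $Q_0\supset\Lambda(x,w)$ be a cube of side at most $2w+3L^*$ which is a union of $L^*$-boxes, and let $Q_{i+1}$ be the set of sites within $\ell^\infty$-distance $L^*$ of $Q_i$. By \eqref{Lm} we have $L(m)\le L^*$. So Lemma \ref{step} applies to $Q_i$ for every $i\le(\log n)^2$.

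Starting at time $s$, we run a procedure in phases $i=0,1,\dots$. Phase $i$ begins with a list of at least $2^iK$ particles, each of which has been in $Q_i$ while infected. The list for phase $0$ exists by assumption. Put $m_i=2^{i-1}K$ and $L_i=L(m_i)$. At the current time $t$, follow the first rule that applies.
\begin{itemize}
\item[(a)] If $t$ is irregular, wait one unit of time.
\item[(b)] If $Q_{i+1}$ contains fewer than $\theta w^d/2$ healthy particles, \emph{stop}.
\item[(c)] If $Q_{i+1}$ contains fewer than $m_i$ infected particles, \emph{abort}.
\item[(d)] Otherwise make a \emph{step}, by advancing to time $t+L_i^2$. The step is \emph{successful} if the conclusion of Lemma \ref{step} holds with $Q=Q_{i+1}$ and $m=m_i$.
\end{itemize}
Different steps produce different newly infected particles. Phase $i$ ends when its successful steps have produced at least $2^{i+1}K$ of them, and these form the next list.

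By \eqref{mmax}, a step can be made in phase $i$ only if $m_i\le Cw^d$. So there are $O(\log n)$ phases, and Lemma \ref{step} applies in all of them.

We follow the procedure up to time $s+\e n$. Each step is unsuccessful with conditional probability at most $e^{-c_1K}$. The probability of $N$ or more unsuccessful steps is thus at most $(Cn)^Ne^{-c_1KN}$, which is negligible by \eqref{big}. Exclude this event and those of Lemmas \ref{wander} and \ref{regular}.

The procedure does not abort. Indeed, listed particles that are not wanderers remain in $Q_{i+1}$, and there are at least $2m_i-b\ge m_i$ of them.

Waiting takes total time at most $N\tau$. By \eqref{Lm}, unsuccessful steps take total time at most $16NK^{2/d}$. The number of successful steps in phase $i$ is at most
\[
1+\frac{4m_i}{c_1m_i^{1-1/d}L_i}\le\frac{Cm_i^{1/d}}{L_i}.
\]
These take time at most $Cm_i^{1/d}L_i\le C(m_i^{1/d}L_*+K)$, where we used $d\ge2$. Summing over the phases gives $C(wL_*+K\log n)$. By \eqref{small} the total time is $o(n)$, so the procedure stops before time $s+\e n$, say in phase $i$.

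Let $t\in[s+\e n,An]$. A healthy particle in $\Lambda(x,w)$ at time $t$ is either a wanderer, or it was healthy and in $Q_{i+1}$ when the procedure stopped. There are at most $b+\theta w^d/2\le\theta w^d$ such particles. \qed

\section{Renormalization along a moving surface: proof of Proposition \ref{bridge}}\label{s:bridge}

Fix $\delta\in(0,1/2)$ with $2\delta A<\e$. We shall choose a large integer $r$, then a large integer $\ell$, and finally $\theta$. None of them depends on $n$.

\subsection{Renormalization scheme}

Fix $x,y,t$ as in the proposition. The path we construct starts in $\Lambda(x,w/2)$ and ends in $\Lambda(y,w/2)$. We may therefore move $y$ by $O(\ell)$ and assume that $\mu(y-x)\ge\ell$. Put
\[
J=\big\lceil(1+2\delta)\mu(y-x)/\ell\big\rceil,\qquad u=(y-x)/J,\qquad s=t-J\ell.
\]
Then $s\ge t-\mu(y-x)-\e n$, also for the original $y$, and $\ell/3\le\mu(u)\le(1-\delta)\ell$. By symmetry we may assume that $|u_1|=|u|_\infty$. There is $\kappa>0$, depending only on $\mu$, such that $|u_1|\ge2\kappa\ell$.

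Let $h=\lfloor\delta\ell/(4\mu(\eb_1))\rfloor$, $W=\lfloor w/(8h)\rfloor$ and $M=W^{d-1}$. Enumerate the grid $\{0\}\times\{0,\dots,W-1\}^{d-1}$ as a nearest-neighbor path $\phi(1),\dots,\phi(M)$. Consider the oriented lattice
\[
\mathbb L=\{(k,j):1\le k\le M,\ 0\le j\le J,\ k+j\text{ even}\},
\]
with edges $(k,j)\to(k\pm1,j+1)$. Given an offset $a\in\Lambda(w/8)$, define
\[
z_{k,j}=a+\lfloor x+ju\rfloor+h\phi(k),\qquad t_j=s+j\ell.
\]
For a large constant $C_0$, depending only on $\mu$, let
\[
\cC_{k,j}=\big\{\omega:|\omega(t')-z_{k,j}|_\infty\le C_0\ell+\kappa|t'-t_j|\text{ for all }t'\in\R\big\}.
\]
A \emph{resident} of $(k,j)$ is a particle of $\Pi\cap\cC_{k,j}$ that lies in $\Lambda(z_{k,j},r)$ at time $t_j$. The site $(k,j)$ is \emph{open} if both of the following hold:
\begin{itemize}
\item it has a resident;
\item for every edge $(k,j)\to(k',j+1)$, an infection path in $\Pi\cap\cC_{k,j}$ leads from each resident of $(k,j)$ at time $t_j$ to each resident of $(k',j+1)$ at time $t_{j+1}$.
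\end{itemize}
An open oriented path from row $0$ to row $J$ gives an infection path from a resident of its first site at time $s$ to a resident of its last site at time $t$.

\begin{lem}\label{block}
\begin{itemize}
\item[(i)] There is a graph on $\mathbb L$, with degrees bounded by a constant $\Delta$ independent of $r$, $\ell$ and $n$, such that the states of any pairwise non-adjacent sites are mutually independent.
\item[(ii)] For every $p>0$, if $r$ is large and then $\ell$ is large, each site is closed with probability at most $p$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Suppose $\omega\in\cC_{k,j}\cap\cC_{k',j'}$. Evaluating both constraints at time $t_j$ gives
\[
|z_{k,j}-z_{k',j'}|_\infty\le2C_0\ell+\kappa\ell|j-j'|.
\]
The first coordinates of the two points differ by at least $2\kappa\ell|j-j'|-1$. So $|j-j'|\le C$, and then $h|\phi(k)-\phi(k')|_\infty\le C\ell$. Hence each class $\cC_{k,j}$ meets a bounded number of others, the bound depending only on $\delta$ and $\mu$. The state of a site is determined by the restriction of $\Pi$ to its own class and to those of its out-neighbors. Restrictions of $\Pi$ to disjoint sets are independent, so (i) follows.

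(ii) The box $\Lambda(z_{k,j},r)$ is empty at time $t_j$ with probability $e^{-\rho(2r+1)^d}$. Choose $r$ to make this at most $p/2$.

For large $\ell$, the sites of this box are within $\mu$-distance $(1-\delta/2)\ell$ of the sites of $\Lambda(z_{k',j+1},r)$, for each out-neighbor $(k',j+1)$. By the Mecke equation \cite[Theorem 4.1]{LP}, a particle of $\Pi$ sees the rest of the cloud as the seed sees $\Pi$. So by (S1) and (S2), with probability tending to one as $\ell\to\infty$, every particle in $\Lambda(z_{k,j},r)$ at time $t_j$ has two properties:
\begin{itemize}
\item infection paths lead from it to all particles that lie in the boxes $\Lambda(z_{k',j+1},r)$ at time $t_{j+1}$;
\item these paths stay in $V=\{z:\mu(z-z_{k,j})\le3\ell\}$.
\end{itemize}
If $C_0$ is large, the exponential maximal inequality shows that the paths which visit $V$ during $[t_j,t_{j+1}]$ and are not in $\cC_{k,j}$ have $\nu$-measure at most $C\ell^de^{-c\ell}$. With probability tending to one, $\Pi$ contains no such path. If moreover the box is not empty, the site is open. These estimates are uniform in $x,y,t,a,k,j$.
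\end{proof}

\subsection{Crossing the strip: proof of Proposition \ref{bridge}}

Call the strip $\mathbb L$ \emph{robust} if, after the removal of any set of at most $M/16$ sites, it still has an open oriented path from row $0$ to row $J$.

Suppose it is not robust, and apply Lemma \ref{contour} to the set of closed or removed sites. We obtain a contour of some length $q\ge M-1$ that is bordered by at least $q/4-M/16\ge q/8$ closed sites. There are at most $(J+3)4^q$ contours of length $q$. Each is bordered by at most $2q$ sites, so there are at most $4^q$ choices for the closed ones. Any $q/8$ sites include at least $q/(8\Delta+8)$ whose states are independent.

Choose $p$ with $16p^{1/(8\Delta+8)}\le e^{-1}$, and then choose $r$ and $\ell$ by Lemma \ref{block}(ii). The strip fails to be robust with probability at most
\[
\sum_{q\ge M-1}(J+3)e^{-q}\le Cne^{-M}.
\]
Since $M\ge cw^{d-1}\gg\fs(n)$, outside a negligible event the strips are robust for all $x,y,t,a$ simultaneously.

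Now let $\cB$ and $\cB'$ be given. Remove $(k,0)$ if $\Lambda(z_{k,0},r)$ contains a particle of $\cB$ at time $s$. Remove $(k,J)$ if $\Lambda(z_{k,J},r)$ contains a particle of $\cB'$ at time $t$. Averaged over the offset $a\in\Lambda(w/8)$, the number of removed sites is at most
\[
2\theta w^d\,\frac{M(2r+1)^d}{|\Lambda(w/8)|}.
\]
For $\theta$ small this is at most $M/16$. So for some offset an open oriented path avoids the removed sites. It gives the required infection path. \qed

\section{High density: proof of Theorem \ref{main}(iii)}\label{s:high}

Let $d\ge3$. We verify \eqref{crit} by showing that running away gains little time, while frequent jumps have a cost proportional to $\rho$. In this section constants do not depend on $\rho$.

\begin{lem}\label{speed}
There is $a=a(d)$ such that $\mu(x)\le2a|x|_1/\rho$ for all $x$, whenever $\rho>2a$.
\end{lem}

\begin{proof}
To each $z$ in the quadrant $\{0,1,\dots\}^2\times\{0\}^{d-2}$ assign the time $t_z=a|z|_1/\rho$. For $i\in\{1,2\}$, call the oriented edge $(z,z+\eb_i)$ open if some $\omega\in\Pi$ has the following properties:
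\begin{itemize}
\item $\omega(t_z)=z$;
\item its only jump in $[t_z-1,t_z+1]$ is a jump by $\eb_i$ during $(t_z,t_z+a/\rho]$;
\item $|\omega(t)-z|_1\le2|t-t_z|$ whenever $|t-t_z|\ge1$.
\end{itemize}
These paths have $\nu$-measure at least $ca$. Since $\rho/a>2$, such a path satisfies $\omega(t_{z'})=z'$ only for $z'=z$ and $z'=z+\eb_i$. So different edges use disjoint sets of paths. The edges are therefore open independently, each with probability at least $1-e^{-ca}$.

For large $a$, with positive probability an infinite open path starts at the origin \cite{Du}. In that case, for every $j$ there is a $z$ in the quadrant with $|z|_1=j$ and $T(z)\le aj/\rho$. The symmetries of $\mu$ give $\mu(z)\ge|z|_\infty\mu(\eb_1)\ge j\mu(\eb_1)/2$. By (S1), $\mu(\eb_1)\le2a/\rho$, and the triangle inequality completes the proof.
\end{proof}

\begin{lem}\label{strict}
For every $f>0$ there is $c_f>0$ with the following property. Let $t\ge2/f$ be an integer, and let $\gamma$ be a right-continuous path with finitely many jumps in $[0,t]$. If $\gamma$ jumps in at least $ft$ of the intervals $(j-1,j]$, $1\le j\le t$, then
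\[
\nu(\cM(\gamma,[0,t]))\ge\rho(\fg+c_f)t.
\]
\end{lem}

\begin{proof}
Let $H$ be the measure on $[0,t]$ given by $H([0,s])=\nu(\cM(\gamma,[0,s]))/\rho$, and let $|H|$ be its total mass. We may assume that $|H|\le2t$.

For $0<u\le t$ and $z\in\{\gamma(u-),\gamma(u)\}$, almost every path with $\omega(u)=z$ has met $\gamma$ by time $u$. Decomposing at the first meeting gives
\begin{equation}\label{ident}
\int_{[0,u]}p_{u-s}(z-\gamma(s))\,H(ds)=1.
\end{equation}
For $R>0$ put
\[
F(u)=\int_{[0,u]}p_{u-s}(0)\,H(ds),\qquad F_R(u)=\int_{[0,u-R)}p_{u-s}(0)\,H(ds).
\]
Then $F\ge1$ by \eqref{ident}, and
\[
\int_0^tF\le|H|/\fg,\qquad\int_0^tF_R\le2t\int_R^\infty p_s(0)\,ds.
\]
Since $p_{s+h}(0)\ge e^{-h}p_s(0)$, both $e^uF(u)$ and $e^uF_R(u)$ are nondecreasing.

Let $u\le t-1$ be a jump time, and put $\alpha=e^{-2R}$. Add the two identities \eqref{ident}. For each $s$, at least one of the two values of $z-\gamma(s)$ is nonzero, so \eqref{gap} gives
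\[
2\le2F(u)-\alpha\,(F(u)-F_R(u)).
\]
If $F_R(u)\le1/2$, then $F(u)\ge1+\alpha/4$. Hence $F\ge1+\alpha/8$ on $[u,u+\alpha/16]$, and $\int_u^{u+1}(F-1)\ge\alpha^2/128$. If $F_R(u)>1/2$, then $\int_u^{u+1}F_R\ge1/6$.

Choose one jump time $u\le t-1$ in each of at least $ft/2$ different unit intervals. The intervals $[u,u+1]$ cover each point at most twice, so
\[
\frac{ft}2\le\frac{256}{\alpha^2}\Big(\frac{|H|}{\fg}-t\Big)+24t\int_R^\infty p_s(0)\,ds.
\]
Since $d\ge3$, we can choose $R$ so that the last term is at most $ft/4$. Then $|H|\ge\fg t\,(1+f\alpha^2/1024)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $t$ be an integer. Let $X_t$ be the number of jumps of $S$ up to time $t$, and $V_t$ the number of intervals $(j-1,j]$, $1\le j\le t$, that contain a jump. Take $a$ from Lemma \ref{speed}, so that $\rho\fg\mu(S(t))\le2aX_t$ for $\rho>2a$.

Put $B=\E e^{2aX_1}$. Choose $\beta$ with $e^{-1}+e^{-\beta}B\le1/2$, and then $f>0$ with $e^{\beta f}\le2$. By independence of the increments,
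\[
\E[e^{2aX_t};V_t<ft]\le e^{\beta ft}(e^{-1}+e^{-\beta}B)^t\le1.
\]
Use Lemma \ref{meet}(i) on $\{V_t<ft\}$ and Lemma \ref{strict} on its complement. For $t\ge2/f$ this gives
\[
\sum_xZ_t(x)\,e^{\rho\fg(t+\mu(x))}\le\E[e^{2aX_t};V_t<ft]+e^{-\rho c_ft}B^t\le2,
\]
provided that $e^{\rho c_f}\ge B$. Thus \eqref{crit} holds for all large $\rho$, and the infimum in \eqref{var} equals $\rho\fg\xi$.
\end{proof}

\appendix
\section{A contour lemma}

This is the usual contour argument for oriented percolation; compare \cite[Section 10]{Du}. Tile the plane by the diamonds $\{(\alpha,\beta):|\alpha-k|+|\beta-j|\le1\}$, with $k+j$ even. A \emph{contour} is a path of distinct sides of diamonds which runs from the line $\alpha=1$ to the line $\alpha=M$ inside $[1,M]\times[-1,J]$. A site \emph{borders} the contour if a side of its diamond belongs to the contour.

\begin{lem}\label{contour}
If $\Gamma\subset\mathbb L$ meets every oriented path from row $0$ to row $J$, then some contour, of length $q\ge M-1$, is bordered by at least $q/4$ sites of $\Gamma$.
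\end{lem}

\begin{proof}
Let $U$ be the union of the diamonds in negative rows and of the diamonds of all sites reached from row $0$ by an oriented path in $\mathbb L\setminus\Gamma$. No diamond in row $J$ or above belongs to $U$. Orient the sides that form the boundary of $U$ in the strip $1\le\alpha\le M$ so that $U$ lies on their right.

At each vertex with $1<\alpha<M$, as many sides enter as leave. The line $\alpha=3/2$ is crossed once more from left to right than from right to left. Hence the oriented sides contain a contour running from left to right. It has length $q\ge M-1$, and at least $q/2$ of its sides point to the right.

Such a side has a diamond of $U$ below it and a diamond outside $U$ above it. The upper site lies in $\mathbb L$, and it is in row $0$ or is an out-neighbor of a reached site. Hence it belongs to $\Gamma$. Each site arises in this way from at most two sides.
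\end{proof}

\end{document}
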